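\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf Bounds on enhanced dissipation from the maximum principle}\\[1.5em]

{\bf Abstract:} A theorem of Seis limits the exponential rate at which a diffusing passive scalar can decay in an incompressible flow with Sobolev regularity. We derive this theorem, in its full range of parameters, from one application of the classical maximum principle. The barrier is a logarithm centered at a moving fluid particle. The proof uses no optimal transport, stochastic calculus or Littlewood--Paley theory, and it improves the dependence of the bound on the prefactor in the decay estimate.
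\end{flushleft}

\section{Introduction}

Stirring a fluid draws a dissolved substance out into thin layers, which diffusion removes much faster than it would remove the original pattern. This effect is called \emph{enhanced dissipation}. The present note is about how strong it can be when the gradient of the stirring field is constrained.

The concentration $\theta$ of the substance solves
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad \theta(0)=\theta_0,
\end{equation}
on the unit torus $\T^d=\R^d/\mathbb{Z}^d$, where $u$ is a divergence-free velocity field and $\kappa>0$ is a small diffusivity. In a fluid at rest, a smooth mean-zero datum decays at a rate of order $\kappa$. The steady flows that do substantially better were characterized in \cite{CKRZ}. Rates of order $\log^{-1}\frac1\kappa$ are attained by solutions of stochastically forced fluid equations \cite{BBPS} and by a time-periodic Lipschitz flow \cite{ELM}.

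Seis \cite{Seis} proved that no flow with $\|\nabla u\|_{L^p}\lesssim1$ for some $p>1$ can exceed this logarithmic rate, and he obtained corresponding bounds for flows that slow down over time. A weaker bound for $p>2$ was found at the same time by Bru\`e and Nguyen \cite{BN}. Our purpose is to give an elementary proof of Seis's theorem, which we state in a somewhat stronger form.\footnote{The constants in $\lesssim$ and $\sim$, and the threshold in $\kappa\ll1$, depend only on $d$, $p$, $\alpha$ and the constants implicit in the hypotheses of Theorem \ref{T1}. They never depend on $\kappa$, $D$ or $\Lambda$. The field $u$ belongs to $L^1_{\rm loc}([0,\infty);W^{1,p})$. A solution is any distributional solution in $L^\infty_{\rm loc}([0,\infty);L^q)$, taken to be continuous in time as a distribution.}

\begin{theorem}\label{T1}
Let $p\in(1,\infty]$ and $q\in[1,\infty]$ satisfy $\frac1p+\frac1q\le1$, and let $\alpha\in[0,1]$. Let $\theta$ solve \eqref{eq}, where $u$ is divergence-free,
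\begin{equation}\label{budget}
\int_0^t\|\nabla u\|_{L^p}\dd s\lesssim1+t^\alpha\qquad\text{for all }t>0,
\end{equation}
and $\|\theta_0\|_{L^1}\sim\|\theta_0\|_{L^q}\sim1$, $\|\nabla\theta_0\|_{L^1}\lesssim1$. Assume that
\begin{equation}\label{decay}
\|\theta(t)\|_{L^q}\le\Lambda e^{-Dt}\|\theta_0\|_{L^q}\qquad\text{for all }t>0
\end{equation}
with constants $D,\Lambda>0$. Then $\Lambda\ge1$ and, for $\kappa\ll1$,
\begin{equation}\label{bound}
D\lesssim\begin{cases}\log(2\Lambda)\,\log^{-\frac1\alpha}\frac1\kappa&\text{if }\alpha>0,\\[2pt]
\log(2\Lambda)\,\kappa&\text{if }\alpha=0.\end{cases}
\end{equation}
\end{theorem}

Theorem 1 of \cite{Seis} has $\Lambda^{1/\alpha}$ in place of $\log(2\Lambda)$ if $\alpha>0$, and $e^{C\Lambda}$ if $\alpha=0$. It follows from \eqref{bound} because $\log(2\Lambda)\le\Lambda$ for $\Lambda\ge1$. The difference matters when the rate does not depend on the diffusivity. For $\alpha=1$ and $D\sim1$, it is shown in \cite{Seis} that $\Lambda\gtrsim\log\frac1\kappa$, and the optimality of this bound is left open. By \eqref{bound}, we have in fact $\Lambda\gtrsim\kappa^{-\gamma}$ for some $\gamma>0$. A prefactor that is a power of $\kappa$, as in \cite{BBPS}, is thus unavoidable.

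The original proof follows the evolution of a Kantorovich--Rubinstein distance between $\theta^+$ and $\theta^-$. It combines a stability estimate for that distance with an interpolation inequality and with $L^q$ energy identities, summed over a sequence of time intervals. For bounded solutions, Meyer and Seis \cite{MS} later recovered the logarithmic bound by Littlewood--Paley theory. Related quantitative estimates for transport by Sobolev fields have been derived from Christ--Journ\'e singular integrals \cite{HS} and from square functions of the heat semigroup \cite{BCDJ}.

Our argument is to watch the concentration from a moving fluid particle. Without diffusion, the observed value would never change. With diffusion, an explicit supersolution shows that for most particles it changes little up to a time $T\sim\log^{1/\alpha}\frac1\kappa$, or $T\sim\frac1\kappa$ if $\alpha=0$. Hence $\|\theta(T)\|_{L^1}\gtrsim1$, and \eqref{decay} at this single time gives \eqref{bound}. The only nontrivial result that we use without proof, apart from the classical theory of equations with smooth coefficients, is the Hardy--Littlewood maximal theorem. It requires $p>1$, and the closely related exponential bound on mixing is now known to fail for $p=1$ \cite{BC}.

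The ingredients have a history. The pairing of a logarithm with the maximal function of $\nabla u$ comes from Crippa and De Lellis \cite{CDL}. The closest earlier work is that of Bonicatto, Ciampa and Crippa \cite{BCC}. They apply It\^o's formula to the same logarithm in order to compare stochastic and deterministic trajectories, and they pass to solutions through Chebyshev's inequality and the Feynman--Kac formula. Lemma \ref{L2} below is a version of their vanishing-diffusivity estimate, and \eqref{bound} could also be reached along their route. Our contribution is the pointwise barrier that replaces those steps. Absorbing the maximal function into the solution of an auxiliary equation is in the spirit of the weights of Bresch and Jabin \cite{BJ}, and comparing viscous and inviscid solutions by means of a penalization goes back to Crandall and Lions \cite{CL}.

The next section contains the complete argument.

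\section{Proofs}

We regard functions on $\T^d$ as periodic functions on $\R^d$; norms are taken over one period. In the three lemmas, $T>0$ is arbitrary and constants depend only on $d$ and $p\in(1,\infty]$.

We start with a classical substitute for the Lipschitz condition, see \cite{BH}, and include its short proof.

\begin{lemma}\label{L1}
If $u$ is smooth on $[0,T]\times\T^d$, there is a smooth function $G$ on $[0,T]\times\T^d$ such that
\begin{equation}\label{lip}
|u(t,x)-u(t,y)|\le|x-y|\big(G(t,x)+G(t,y)\big)\qquad\text{for all }x,y\in\R^d,
\end{equation}
and $\int_0^T\!\int_{\T^d}G\dd x\dd t\lesssim1+\int_0^T\|\nabla u\|_{L^p}\dd t$.
\end{lemma}

\begin{proof}
We suppress $t$ and set $M(x)=\sup_{0<R\le\sqrt d}\fint_{B_R(x)}|\nabla u|$. The maximal operator is bounded on $L^p$ for $p>1$ \cite[Chapter I, Theorem 1]{Stein}, so $\|M\|_{L^1}\le\|M\|_{L^p}\lesssim\|\nabla u\|_{L^p}$. By periodicity, it is enough to consider $R=|x-y|\le\sqrt d$. Integration along segments gives
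\[
\fint_{B_R(x)}|u(z)-u(x)|\dd z\le R\int_0^1\fint_{B_{sR}(x)}|\nabla u|\dd z\dd s\le RM(x),
\]
and likewise at $y$. Averaging $|u(x)-u(y)|\le|u(x)-u(z)|+|u(z)-u(y)|$ over $z\in B_{R/2}(\frac{x+y}2)$ yields \eqref{lip} with $2^dM$ in place of $G$. Since $M$ is Lipschitz in $(t,x)$, we can choose a smooth $G$ with $2^dM\le G\le2^dM+\frac1T$.
\end{proof}

The following lemma is the heart of the proof. We abbreviate
\[
L=\partial_t+u\cdot\nabla-\kappa\Delta,\qquad
E(T)=\frac{1+\int_0^T\|\nabla u\|_{L^p}\dd t}{\log\left(1+\frac1{\kappa T}\right)}.
\]

\begin{lemma}\label{L2}
Let $u$ be smooth and divergence-free, with flow $X_t$, and let $v$ solve $Lv=0$ with a smooth periodic datum $f$. Then
\[
\int_{\T^d}\big|v(T,X_T(y))-f(y)\big|^2\dd y\lesssim\|\nabla f\|_{L^\infty}^2E(T).
\]
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{L1}, and let $g$ be the periodic solution of $Lg=G$ with $g(0)=0$. The function $\psi(z)=\frac12\log\big(1+\frac{|z|^2}{\kappa T}\big)$ satisfies $|z||\nabla\psi(z)|\le1$ and $\kappa\Delta\psi\le\frac dT$. Fix $y$ and write $X_t=X_t(y)$. By \eqref{lip},
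\begin{align*}
L\big[\psi(x-X_t)\big]&=\big(u(t,x)-u(t,X_t)\big)\cdot\nabla\psi(x-X_t)-\kappa\Delta\psi(x-X_t)\\
&\ge-G(t,x)-G(t,X_t)-\frac dT.
\end{align*}
Therefore the barrier
\[
\Phi(t,x)=\psi(x-X_t)+g(t,x)+\int_0^t\Big(G(s,X_s)+\frac dT\Big)\dd s
\]
satisfies $L\Phi\ge0$ on $[0,T]\times\R^d$. On the other hand, $L\big[(v-f(y))^2\big]=-2\kappa|\nabla v|^2\le0$. At time $t=0$, the periodicity of $f$ and the concavity of the logarithm give
\begin{equation}\label{initial}
(f(x)-f(y))^2\le d\,\|\nabla f\|_{L^\infty}^2\min\{1,|x-y|^2\}\le\eta\,\psi(x-y),
\end{equation}
where $\eta=2d\,\|\nabla f\|_{L^\infty}^2/\log(1+\frac1{\kappa T})$. As $v$ is bounded and $\Phi\to\infty$ for $|x|\to\infty$, uniformly in $t$, the maximum principle implies
\[
(v(t,x)-f(y))^2\le\eta\,\Phi(t,x)\qquad\text{on }[0,T]\times\R^d.
\]
We evaluate this at $t=T$ and $x=X_T(y)$, where the logarithm vanishes, and integrate over $y\in\T^d$. The flow preserves volume and $\int_{\T^d}g(T)=\int_0^T\!\int_{\T^d}G$, so
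\[
\int_{\T^d}\big|v(T,X_T(y))-f(y)\big|^2\dd y\le\eta\Big(2\int_0^T\!\!\int_{\T^d}G\dd x\dd t+d\Big).\qedhere
\]
\end{proof}

A lower bound on the $L^1$ norm follows at once for smooth solutions. It extends to all solutions by the usual mollification argument of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{L3}
Let $u\in L^1(0,T;W^{1,p})$ be divergence-free, and let $\theta\in L^\infty(0,T;L^q)$ solve \eqref{eq}, where $\frac1p+\frac1q\le1$. Then, for every smooth periodic $f$,
\[
\|\theta(T)\|_{L^1}\ge\|\theta_0\|_{L^1}-2\|\theta_0-f\|_{L^1}-C\|\nabla f\|_{L^\infty}E(T)^{1/2}.
\]
\end{lemma}

\begin{proof}
For smooth $u$, we have the standard estimate
\begin{equation}\label{contr}
\|w(T)\|_{L^1}\le\|w(0)\|_{L^1}+\int_0^T\|Lw\|_{L^1}\dd t,
\end{equation}
obtained by multiplying $Lw$ by $w/\sqrt{w^2+\sigma}$, integrating, and letting $\sigma\to0$. If $\theta$ is smooth too, we apply it to $w=\theta-v$, with $v$ as in Lemma \ref{L2}, and find
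\[
\|\theta(T)\|_{L^1}\ge\|v(T)\circ X_T\|_{L^1}-\|\theta_0-f\|_{L^1}
\ge\|f\|_{L^1}-\|v(T)\circ X_T-f\|_{L^2}-\|\theta_0-f\|_{L^1}.
\]
The claim now follows from Lemma \ref{L2} and the triangle inequality.

In general, let $\theta_\eps=\theta*\rho_\eps$, where $\rho_\eps$ is a standard spatial mollifier supported in $B_\eps$. This function is smooth in $x$ and absolutely continuous in $t$. Because $u$ is divergence-free,
\[
L\theta_\eps(x)=\int\nabla\rho_\eps(z)\cdot\big(u(x)-u(x-z)\big)\big(\theta(x-z)-\theta(x)\big)\dd z.
\]
Hence $\|L\theta_\eps\|_{L^1}\lesssim\|\nabla u\|_{L^p}\sup_{|z|\le\eps}\|\theta(\cdot-z)-\theta\|_{L^{p'}}$, where $p'$ is the conjugate exponent. Since $p'\le q$ and $p'<\infty$, dominated convergence shows that $\int_0^T\|L\theta_\eps\|_{L^1}\dd t\to0$.

Extend $u$ by zero outside $[0,T]$ and mollify it in space and time. This gives a smooth divergence-free field $\tilde u$ with $\int_0^T\|\nabla\tilde u\|_{L^p}\dd t\le\int_0^T\|\nabla u\|_{L^p}\dd t$. As $\nabla\theta_\eps$ is bounded, we can arrange that $\int_0^T\|(\tilde u-u)\cdot\nabla\theta_\eps\|_{L^1}\dd t\le\eps$. The first paragraph, applied to $\tilde u$ and $\theta_\eps$, gives the claim for $\theta_\eps$ up to the integral in \eqref{contr}, which is at most $\eps+\int_0^T\|L\theta_\eps\|_{L^1}\dd t$. We conclude by letting $\eps\to0$.
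\end{proof}

It remains to choose $f$ and $T$.

\begin{proof}[Proof of Theorem \ref{T1}]
Letting $t\to0$ in \eqref{decay} shows that $\Lambda\ge1$, by lower semicontinuity of the norm. Take $f=\theta_0*\rho_r$, with $r\sim1$ so small that $\|\theta_0-f\|_{L^1}\le r\|\nabla\theta_0\|_{L^1}\le\frac14\|\theta_0\|_{L^1}$. Then $\|\nabla f\|_{L^\infty}\lesssim1$. By Lemma \ref{L3} and \eqref{budget}, there is a constant $c\sim1$ such that
\[
\|\theta(T)\|_{L^1}\ge\tfrac14\|\theta_0\|_{L^1}\qquad\text{whenever}\qquad1+T^\alpha\le c\log\Big(1+\frac1{\kappa T}\Big).
\]
If $\alpha=0$, this condition holds for $T=e^{-2/c}/\kappa$. If $\alpha>0$, it holds for $T=(\frac c4\log\frac1\kappa)^{1/\alpha}$ once $\kappa$ is so small that $1\le T\le\kappa^{-1/2}$. At this time $T$, assumption \eqref{decay} yields
\[
\tfrac14\|\theta_0\|_{L^1}\le\|\theta(T)\|_{L^q}\le\Lambda e^{-DT}\|\theta_0\|_{L^q}.
\]
Thus $DT\lesssim\log(2\Lambda)$, which is \eqref{bound}.
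\end{proof}

\begin{remark}
It is noted in \cite{Seis} that the size of $\nabla\theta_0$ plays little role when $\kappa$ is small. The same is true here: for $\alpha>0$ and $q>1$, it suffices to assume $\|\nabla\theta_0\|_{L^1}\le\kappa^{-1/4}$. To define $f$, truncate $\theta_0$ at a large height of order one and mollify at a scale $r$ that is a small multiple of $\kappa^{1/4}$. Then $\|\theta_0-f\|_{L^1}\le\frac14\|\theta_0\|_{L^1}$ and $|f(x)-f(y)|\lesssim\min\{1,|x-y|/r\}$. Hence $(f(x)-f(y))^2\le\eta\,\psi(x-y)$ holds, as in \eqref{initial}, with $\eta\sim\log^{-1}(1+\frac{r^2}{\kappa T})$. This is still of order $\log^{-1}\frac1\kappa$ for $T\sim\log^{1/\alpha}\frac1\kappa$, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BBPS}
{\sc Bedrossian, J., Blumenthal, A., and Punshon-Smith, S.}
Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes.
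{\em Probab. Theory Related Fields 179} (2021), 777--834.

\bibitem{BH}
{\sc Bojarski, B., and Haj{\l}asz, P.}
Pointwise inequalities for Sobolev functions and some applications.
{\em Studia Math. 106} (1993), 77--92.

\bibitem{BCC}
{\sc Bonicatto, P., Ciampa, G., and Crippa, G.}
On the advection-diffusion equation with rough coefficients: weak solutions and vanishing viscosity.
{\em J. Math. Pures Appl. 167} (2022), 204--224. arXiv:2107.03659.

\bibitem{BC}
{\sc Bou-Rabee, A., and Cooperman, W.}
Superexponential mixing with shears and rotations.
arXiv:2612.03858, 2026.

\bibitem{BJ}
{\sc Bresch, D., and Jabin, P.-E.}
Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor.
{\em Ann. of Math. (2) 188} (2018), 577--684.

\bibitem{BCDJ}
{\sc Bru\`e, E., Colombo, M., De Philippis, G., and Johansson, C.~J.~P.}
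Regularity estimates in transport equations via heat flow and quantitative differentiation.
arXiv:2607.13751, 2026.

\bibitem{BN}
{\sc Bru\`e, E., and Nguyen, Q.-H.}
Advection diffusion equations with Sobolev velocity field.
{\em Comm. Math. Phys. 383} (2021), 465--487. arXiv:2003.08198.

\bibitem{CKRZ}
{\sc Constantin, P., Kiselev, A., Ryzhik, L., and Zlato\v{s}, A.}
Diffusion and mixing in fluid flow.
{\em Ann. of Math. (2) 168} (2008), 643--674.

\bibitem{CL}
{\sc Crandall, M.~G., and Lions, P.-L.}
Two approximations of solutions of Hamilton--Jacobi equations.
{\em Math. Comp. 43} (1984), 1--19.

\bibitem{CDL}
{\sc Crippa, G., and De Lellis, C.}
Estimates and regularity results for the DiPerna--Lions flow.
{\em J. Reine Angew. Math. 616} (2008), 15--46.

\bibitem{DL}
{\sc DiPerna, R.~J., and Lions, P.-L.}
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math. 98} (1989), 511--547.

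\bibitem{ELM}
{\sc Elgindi, T.~M., Liss, K., and Mattingly, J.~C.}
Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\T^2$.
{\em Duke Math. J. 174} (2025).

\bibitem{HS}
{\sc Huysmans, L., and Said, A.~R.}
A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields.
arXiv:2402.11642, 2024.

\bibitem{MS}
{\sc Meyer, D., and Seis, C.}
Propagation of regularity for transport equations. A Littlewood--Paley approach.
arXiv:2203.10860, 2022.

\bibitem{Seis}
{\sc Seis, C.}
Bounds on the rate of enhanced dissipation.
{\em Comm. Math. Phys. 399} (2023), 2071--2081. arXiv:2003.08794.

\bibitem{Stein}
{\sc Stein, E.~M.}
{\em Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
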